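\documentclass[12pt]{amsproc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Metric ultraproducts of classical groups]{Type, field and rank in metric ultraproducts of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a metric ultraproduct of finite simple classical groups of unbounded rank. We prove that the abstract group $G$ determines whether these groups are linear, unitary, symplectic or orthogonal, with the single exception that symplectic and orthogonal groups in characteristic $2$ give the same ultraproducts. This answers a question of Thom and Wilson. The group $G$ also determines the ultraproduct of the fields, and arithmetic information about the ranks. It is consistent with ZFC that, for a suitable ultrafilter, the type, the fields and the asymptotic ranks form a complete set of invariants. The proofs use a new stability theorem: an almost representation of a finite group over a finite field is close in rank to a representation, with a bound linear in the defect.
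\end{abstract}

\maketitle

\section{Introduction}

Fix a non-principal ultrafilter $\omega$ on $\N$, and write $\prod_\omega$ for algebraic ultraproducts. If each group $G_i$ carries a bi-invariant metric $d_i$ bounded by $1$, then the sequences $(g_i)$ with $\lim_\omega d_i(g_i,1)=0$ form a normal subgroup of $\prod_iG_i$, and the quotient is the \emph{metric ultraproduct}. On a finite simple classical group $H$ with natural module $F^n$ we have the conjugacy metric and the projective rank metric,
$$d_{\mathrm c}(g,h)=\frac{\log|(gh^{-1})^H|}{\log|H|},\qquad d_\pr(g,h)=\frac1n\min_{\alpha\in F^\times}\rk(g-\alpha h).$$
For large $n$ they agree up to constant factors. They therefore define the same metric ultraproducts, and these are simple groups \cite{LS,ST}.

Thom and Wilson \cite{TW1,TW2} showed that the isomorphism type of a metric ultraproduct of finite simple groups separates alternating groups from classical groups, and determines the limit of the characteristics. They asked whether classical groups of different types can have isomorphic ultraproducts. For groups over a fixed field, Schneider \cite{Sc} recovered the order of the field, and also the type except for a possible confusion of symplectic with orthogonal groups. He also distinguished bounded from unbounded fields. These arguments rest on centralizers of torsion elements. They leave open the comparison of symplectic and orthogonal groups, the type and the field when the fields are unbounded, and the role of the ranks.

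Dependence on the degree has been established for symmetric groups by Alekseev and Thom \cite{AT1}, and for tracial matrix algebras by Alekseev and Thom \cite{AT2} and by Ando and Goldbring \cite{AG}; see also \cite{DT}. We borrow the plan of \cite{AT1,AT2}: use expanders to define ultraproducts of finite subobjects, and use a stability theorem to recognize their images under an isomorphism. The tools there are spectral gap and stability theorems such as that of Becker and Chapman \cite{BC}. They do not apply to the rank metric over finite fields, and Sections \ref{s:stab} and \ref{s:def} supply replacements.

\section{The isomorphism problem for classical groups}

Let $G$ be the metric ultraproduct of finite simple classical groups $G_i$ with natural modules $V_i=F_i^{n_i}$, where $n_i\to_\omega\infty$. Thus $F_i=\F_{q_i^2}$ in the unitary case. We regard $\Omega_{2m+1}(2^f)$ as $\mathrm{Sp}_{2m}(2^f)$, and we may assume that all $G_i$ lie in the same one of the four families. The index $i$ is often suppressed. Statements about coordinates are meant for $\omega$-almost all $i$, and $o(\cdot)$ refers to $\omega$.

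Put $K=\prod_\omega F_i$. Let $R$ be the quotient of $\prod_i\End(V_i)$ by the ideal on which $\|x\|=\lim_\omega\rk(x_i)/n_i$ vanishes. We call $R$ a \emph{rank ultraproduct}. It is a von Neumann regular ring containing $K$. In the linear case let $U=\GL(R)$. In the other cases the invariant bilinear or hermitian forms give an involution $*$ of $R$, and we let $U=\{u\in R\mid u^*u=1\}$.

\begin{lem}\label{lift}
The group $U$ is the image in $R$ of the product of the quasisimple classical groups on the spaces $V_i$, and $G=U/(U\cap K)$.
\end{lem}

\begin{proof}
An element of the full linear or isometry group is within bounded rank of the quasisimple group. This settles the linear case. If $u^*u=1$, then $u_i$ preserves the form on $\ker(u_i^*u_i-1)$, which has codimension $o(n)$. For a quadratic form $Q$ in characteristic $2$, the function $Q(u_iv)+Q(v)$ is semilinear on this kernel, and so vanishes on a subspace of it of codimension at most $1$. Now apply Witt's theorem.
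\end{proof}

In particular, orthogonal groups in characteristic $2$ give the same ultraproducts as symplectic groups. We count them as symplectic, and with this convention we speak of the \emph{type} of the sequence $(G_i)$: linear, unitary, symplectic or orthogonal. Let $G'$ be a second such ultraproduct, with data $\omega',F_i',n_i',K',R'$. The main theorem is the following.

\begin{thm}\label{main}
Suppose that $G$ and $G'$ are isomorphic as abstract groups.
\begin{enumerate}
\item[\rm(a)] The sequences $(G_i)$ and $(G_i')$ have the same type.
\item[\rm(b)] The fields $K$ and $K'$ are isomorphic.
\item[\rm(c)] Let $\ell\neq\operatorname{char}K$ be a prime and put $h_i=\lfloor\log_\ell n_i\rfloor$. There are integers $h_i'$ such that
$$\lim_{\omega}\frac{\ell^{h_i}}{n_i}=\lim_{\omega'}\frac{\ell^{h_i'}}{n_i'}\quad\text{and}\quad{\prod}_\omega\M_{h_i}(\F_\ell)\cong{\prod}_{\omega'}\M_{h'_i}(\F_\ell)\ \text{ as rings}.$$
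\end{enumerate}
\end{thm}

For example, if $q$ is odd then no metric ultraproduct of groups $\mathrm{PSp}_{2m}(q)$ of unbounded rank is isomorphic to one of groups $\mathrm{P}\Omega_n^\varepsilon(q)$. Part (c) has the following consequences.

\begin{cor}\label{ratio}
If $\omega=\omega'$, $G\cong G'$ and $c=\lim_\omega n_i'/n_i$ is positive and finite, then $c=1$. So a fixed type, finite field and ultrafilter give at least $2^{\aleph_0}$ isomorphism classes.
\end{cor}

Shelah \cite[\S4]{Sh} proved it consistent with ZFC that there is an $\omega$ with the following property: if $E_i,E_i'$ are finite fields and $\prod_\omega E_i\cong\prod_\omega E_i'$, then $E_i\cong E_i'$ for $\omega$-almost all $i$. (See also \cite[\S2.1]{DT}.)

\begin{cor}\label{shelah}
Suppose that $\omega=\omega'$ has this property. Then $G\cong G'$ if and only if the types agree, $F_i\cong F_i'$ for $\omega$-almost all $i$, and $\lim_\omega n_i'/n_i=1$.
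\end{cor}

The first step towards Theorem \ref{main} describes all isomorphisms.

\begin{thm}\label{ring}
Let $\theta\colon G\to G'$ be an isomorphism. If one of the sequences is linear then so is the other, and $\theta$ is induced by a ring isomorphism $R\to R'$, possibly followed by the inverse transpose. Otherwise $\theta$ is induced by a ring isomorphism $R\to R'$ that respects the involutions. In either case $\theta$ is an isometry for $d_\pr$.
\end{thm}

Conversely, by Lemma \ref{lift} all such ring isomorphisms induce isomorphisms of groups. Theorem \ref{ring} yields (b) and most of (a). To separate symplectic from orthogonal involutions, and to prove (c), we show that a ring isomorphism must preserve the diagonal subalgebra of a suitable corner, up to a change of basis. Orthogonal involutions can fix this subalgebra pointwise, and symplectic ones cannot.

\section{Geometry of subspaces and supports}

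For subspaces $X,Y$ of a vector space put $\Delta(X,Y)=\dim(X+Y)-\dim(X\cap Y)$. For non-empty sets $X_i\subseteq\End(V_i)$ let $[X_i]$ be the image of $\prod_i X_i$ in $R$; such sets are called \emph{internal}. We write $[x,y]=xy-yx$, and $\C(S)$ for the commutant of $S$ in $R$. Part (a) below is a form of the Bergman--Lenstra theorem \cite{BL}.

\begin{lem}\label{median}
{\rm(a)} Let a finite group $\Gamma$ act linearly on a finite-dimensional space, and let $Y$ be a subspace with $\Delta(Y,gY)\leq r$ for all $g\in\Gamma$. There is an invariant subspace $N$ with $\Delta(N,Y)\leq r$.

{\rm(b)} If the groups $\Gamma_i\leq\GL(V_i)$ act semisimply, then $\C([\Gamma_i])=[\End_{\Gamma_i}(V_i)]$. In particular $K$ is the centre of $R$.
\end{lem}

\begin{proof}
(a) Let $f(X)$ be the mean of $\Delta(X,gY)$ over $g$. Then $f(X+X')+f(X\cap X')\leq f(X)+f(X')$, so the minimizers of $f$ form a lattice. Its least element $N$ is invariant, and $\Delta(N,Y)=f(N)\leq f(Y)\leq r$.

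(b) If $x\in\C([\Gamma_i])$, then $r=\max_{g\in\Gamma_i}\rk[x_i,g]=o(n)$. By (a), the graph of $x_i$ is within $2r$ of an invariant subspace $N$ of $V\oplus V$. An invariant complement to $N\cap(0\oplus V)$ in $N$ is the graph of an equivariant map on a submodule. Any equivariant extension of this map to $V$ is within rank $4r$ of $x_i$.
\end{proof}

For the rest of this section a \emph{subspace} is a sequence of subspaces of the $V_i$, taken modulo $\Delta$-distance $o(n)$, and dimensions are normalized to lie in $[0,1]$. Subspaces form a lattice $L$, which is the lattice of principal right ideals of $R$. The \emph{support} of $u\in U$ is $\supp u=\im(u-1)$. Its orthogonal complement is the fixed space of $u$.

To include the linear case, we work there with pairs $X=(X_+,X_-)$ of subspaces of $V$ and of its dual. Operations are componentwise, and we put $X^\perp=(X_-^\perp,X_+^\perp)$, $\dim X=\max\dim X_\pm$ and $\supp u=(\im(u-1),\im(u^T-1))$. A pair is \emph{balanced} if $\dim X_+=\dim X_-$. In the other cases all subspaces count as balanced.

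\begin{lem}\label{support}
Every balanced $X$ is the support of an element of $U$.
\end{lem}

\begin{proof}
We work with representatives and may ignore boundedly many dimensions. Write $X=X_0\oplus X_1$ with $X_0=X\cap X^\perp$. We may assume that $X_1$ consists of two totally isotropic spaces $Y,Y^*$ in duality. An element of $\GL(Y)$ without eigenvalue $1$ yields $u_1$ with support $X_1$.

In the linear case let $\nu=\sum x_j\otimes\xi_j$, for bases $(x_j),(\xi_j)$ of the components of $X_0$. Otherwise divide a basis of $X_0$ into pairs $x,y$, and let $\nu$ be the sum of the maps $v\mapsto B(v,x)y-\varepsilon B(v,y)x$. Here $B$ is the form, and $\varepsilon=-1$ in the symplectic case and $1$ otherwise. Then $1+\nu\in U$ has support $X_0$, and $u_1(1+\nu)$ has support $X$.
\end{proof}

Write $|g|=d_\pr(g,1)$, and call $g\in G$ \emph{small} if $|g|\leq1/100$. A small element has a unique lift $u\in U$ with $\|u-1\|\leq1/100$, and we identify it with this lift.

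For non-zero $W$ with $W\cap W^\perp=0$ let $U_W=\{u\in U\mid\supp u\subseteq W\}$. This is the group $U$ of a corner of $R$. It is simple modulo scalars \cite{ST}. It is perfect, because each element of a finite quasisimple group is a product of two commutators \cite{LOST}. So its proper normal subgroups act on $W$ by scalars, and it is generated by small elements. By Lemma \ref{median}(b), an element of $R$ commuting with $U_W$ acts on $W$ as a scalar.

Let $\dim X\leq1/100$. The complements $W$ to $X\cap X^\perp$ in $X^\perp$ are non-degenerate, of codimension at most $2\dim X$. Let $N(X)$ be the subgroup of $G$ generated by the images of the corresponding groups $U_W$.

\begin{lem}\label{normal}
Let $0<\delta\leq1/2$. Let $S\subseteq G$ consist of one or two elements of length at most $\delta/100$, and let $X$ be the sum of their supports.
\begin{enumerate}
\item[\rm(i)] A small element $h$ centralizes $N(X)$ if and only if $\supp h\subseteq X$.
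\item[\rm(ii)] The group $N(X)$ is normal in $\C_G(S)$ and has an element of length $1/2$. It lies in every normal subgroup of $\C_G(S)$ having an element of length at least $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Elements with orthogonal supports commute. Conversely, suppose that $h$ centralizes $N(X)$. By uniqueness of small lifts, $h$ commutes in $U$ with each $U_W$. So $h$ is scalar on $W$, and the scalar is $1$ since $h$ is small. The spaces $W$ span $X^\perp$: take one of them together with the graph of a surjection from it to $X\cap X^\perp$. Hence $\supp h\subseteq X$.

(ii) By (i) we have $N(X)\leq\C_G(S)$, and $\C_G(S)$ preserves $X$. An element whose support is a subspace of $W$ of dimension $1/2$ has length $1/2$.

Let $N$ be normal in $\C_G(S)$, and let $z\in U$ lift an element of $N$ of length at least $\delta$. Given $W$, choose a non-degenerate $W_1\subseteq W\cap z^{-1}W$ of codimension at most $8\dim X<\delta$. Then $z$ is not scalar on $W_1$, so $y=zhz^{-1}h^{-1}\neq1$ for some small $h\in U_{W_1}$. Now $y\in U_W$ and $\|y-1\|\leq1/50$, so $y$ is not scalar on $W$. As the image of $y$ lies in $N$, so does the image of $U_W$.
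\end{proof}

Recovering the lattice from the group is in the spirit of Ehrlich \cite{Eh}, who used involutions in $\GL(R)$ in characteristic other than $2$.

\begin{proof}[Proof of Theorem \ref{ring}]
For $g\neq1$, let $\kappa(g)$ be the least number such that each element of $G$ is a product of at most that many conjugates of $g^{\pm1}$. The triangle inequality and \cite[Theorem 1.1]{LS} show that $\kappa(g)$ is comparable with $1/|g|$. Hence $\theta$ is bi-Lipschitz.

Choose $\delta\leq 1/2$ such that $\theta^{\pm1}$ map elements of length $1/2$ to elements of length at least $\delta$. If the elements of $S$ are short enough, Lemma \ref{normal}(ii), applied in both groups, shows that $\theta$ carries the group $N(X)$ for $S$ to that for $\theta(S)$. By (i), there is $\varepsilon>0$ such that for $k\leq2$ and non-trivial $h,g_1,\dots,g_k$ of length at most $\varepsilon$ we have
\begin{equation}\label{incl}
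\supp h\subseteq\sum_j\supp g_j\ \Longrightarrow\ \supp\theta(h)\subseteq\sum_j\supp\theta(g_j).
\end{equation}

We extend \eqref{incl} to all $k$. First suppose that $|h|\leq\min|g_j|$. There is a balanced $Y\subseteq\sum_{j<k}\supp g_j$ of dimension $|h|$ with $\supp h\subseteq Y+\supp g_k$. By Lemma \ref{support} it is a support, so induction on $k$ applies. For general $h$, join $0$ to $\supp h$ by a finite chain of balanced subspaces, each obtained from the last by adding $\supp h_l$ for some $h_l$ with $|h_l|\leq\min|g_j|$. The case $k=2$ gives $\supp\theta(h)\subseteq\sum_l\supp\theta(h_l)$, and the first case applies to each $h_l$.

Let $\mathcal S$ be the set of finite sums of supports of elements of length at most $\varepsilon$. It does not depend on $\varepsilon$. In the linear case it consists of $0$ and all pairs with both components non-zero, and otherwise $\mathcal S=L$. By \eqref{incl} and its analogue for $\theta^{-1}$, the rule $\sum\supp g_j\mapsto\sum\supp\theta(g_j)$ is an order isomorphism $\alpha\colon\mathcal S\to\mathcal S'$. It satisfies $\alpha(gX)=\theta(g)\alpha(X)$.

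Call $Z\in\mathcal S\setminus\{0,1\}$ \emph{pure} if the interval $[Z,1]$ is not a direct product of two non-trivial lattices. Intervals of $L$ are directly indecomposable, since their interior elements have more than one complement. So outside the linear case every $Z$ is pure. In the linear case the pure elements form two families, $(X_+,1)$ and $(1,X_-)$, and there are other elements. Two pure elements lie in different families exactly when their meet is non-zero and not pure. Thus either both sequences are linear or neither is. In the linear case we may assume, after applying the inverse transpose, that $\alpha$ preserves the two families. In all cases we obtain a $\theta$-equivariant lattice isomorphism $L\to L'$.

A theorem of von Neumann \cite[Part II, Theorem 4.2]{vN} states that an isomorphism between the lattices of principal right ideals of two regular rings, one of which is a ring of $3\times3$ matrices, is induced by a unique ring isomorphism. Let $\Phi\colon R\to R'$ be this isomorphism. If $u$ lifts $g$ and $u'$ lifts $\theta(g)$, then $\Phi(u)^{-1}u'$ fixes every subspace. By uniqueness it is central, so $\Phi$ induces $\theta$. Like any ring isomorphism of rank ultraproducts, $\Phi$ preserves $\|\cdot\|$: the rank is additive, and principal right ideals are isomorphic exactly when their ranks agree.

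Finally suppose that there are forms. Then $\Phi$ maps small elements of $U$ to their small counterparts in $U'$. Since $(\supp u)^\perp=\ker(u-1)$, it preserves $\perp$ on $L$. As $\im x=(\ker x^*)^\perp$, the automorphism $x\mapsto\Phi^{-1}(\Phi(x^*)^*)$ fixes every subspace, and so is the identity.
\end{proof}

\section{Almost representations in the rank metric}\label{s:stab}

The next theorem is a rank analogue of \cite[Theorem 1.2]{BC}. Related problems are studied in \cite{KZ,Ba}.

\begin{thm}\label{stab}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a finite group, $V$ a finite-dimensional space over a finite field, and $\varphi\colon\Gamma\to\GL(V)$ a map with $\rk(\varphi(gh)-\varphi(g)\varphi(h))\leq r$ for all $g,h$. Then there are a representation $\pi\colon\Gamma\to\GL(A)$ and a linear map $f\colon A\to V$ such that
$$\dim\ker f,\quad\dim\coker f,\quad\max_{g}\rk(f\pi(g)-\varphi(g)f)\ \leq\ Cr.$$
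\end{thm}

We attach to $V$ a rigid family of subspaces which $\Gamma$ almost permutes. A submodularity argument, of the kind used for Harder--Narasimhan filtrations, then selects a canonical modification of this family, and $\Gamma$ permutes it exactly.

\begin{proof}
Put $n=\dim V$. Implied constants are absolute, and $\delta>0$ is an absolute constant small enough for all of them. We may assume that $1\leq r\leq\delta^2n$, since otherwise we can take $A=V$ or $A=0$. In particular $n$ is large.

\smallskip
\emph{Step 1: configurations.} Let $\mathcal W$ be the set of pairs $w=(g,Y)$, where $g\in\Gamma$ and $Y\leq V$ has dimension $\lfloor n/2\rfloor$. A \emph{configuration} is a finite-dimensional space $A$ with subspaces $A_w$ for $w\in\mathcal W$. A morphism is a linear map sending each $A_w$ into $B_w$. Subspaces, quotients and direct sums are configurations in the natural way. Fix an irrational $s\in(0.49,0.51)$ and put
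$$\deg A=\E_w\dim A_w-s\dim A,$$
where $\E$ denotes the uniform average. Then $\deg A\neq0$ if $A\neq0$, and $\deg A=\deg S+\deg(A/S)$ for $S\leq A$. For a morphism from $A$ with kernel $N$ and image $I$ we have
\begin{equation}\label{ki}
\deg A\leq\deg N+\deg I.
\end{equation}
Call $A$ \emph{reduced} if its subspaces of dimension at most $n/10$ have degree $\leq0$, and its quotients of dimension at most $n/10$ have degree $\geq0$. By \eqref{ki}, direct sums of reduced configurations are reduced.

The \emph{defect} of a linear map $f\colon A\to B$ is
$$\dim\ker f+\dim\coker f+\E_w\Delta(fA_w,B_w).$$
Up to constant factors, defects add under composition, are preserved on passing to a quasi-inverse, and change by at most $t$ under a perturbation of rank $t$.

For $k\in\Gamma$ define $A^k$ by $A^k_{(g,Y)}=A_{(kg,Y)}$. Let $M$ be $V$ with $M_{(g,Y)}=\varphi(g)Y$. Then $\varphi(k)\colon M^{k'}\to M^{kk'}$ has defect $O(r)$. For random $w$, the subspace $M^k_w$ is uniformly distributed among those of dimension $\lfloor n/2\rfloor$. With probability close to $1$ it meets a given subspace of dimension at most $n/4$ trivially, and maps onto a given quotient of dimension at most $n/4$. So subspaces $S$ and quotients $Q$ of $M^k$ of dimension at most $n/4$ satisfy
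\begin{equation}\label{exp}
\deg S\leq-\tfrac13\dim S,\qquad\deg Q\geq\tfrac13\dim Q.
\end{equation}

\smallskip
\emph{Step 2: optimal correspondences.} Suppose that $f\colon A\to B$, and some maps from $A$ and $B$ to $M$, all have defect at most $t=O(\delta n)$. The graph $\gr f$ and the quotient $(A\oplus B)/\gr f$ have maps to $M$ of defect $O(t)$. So they satisfy \eqref{exp} up to an error $O(t)$ in dimensions at most $n/5$. Let $T\leq A\oplus B$ with $\Delta(T,\gr f)\leq n/5$. Applying \eqref{ki} to $T\to(A\oplus B)/\gr f$ gives
$$\deg T\leq\deg(\gr f)-\tfrac13\Delta(T,\gr f)+O(t).$$
Let $m(f)$ be the largest degree of such a $T$, and call $T$ \emph{optimal} for $f$ if it attains $m(f)$. Optimal subspaces are within $O(t)$ of $\gr f$. Hence they, and $m(f)$, are unchanged when $f$ is perturbed by rank $O(\delta n)$.

Let $T$ be optimal, and put $T_A=T\cap A$ and $Q_A=A/\pr_AT$, with $T_B,Q_B$ defined similarly. These four spaces have dimension $O(t)$, and
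\begin{equation}\label{diff}
\deg A-\deg T=\deg Q_A-\deg T_B+e_A,
\end{equation}
where $e_A=\E_w\dim\bigl((A_w\cap\pr_AT)/\pr_AT_w\bigr)\geq0$. If $A$ and $B$ are reduced, the right side of \eqref{diff} is non-negative, and it vanishes only if $\pr_A\colon T\to A$ is an isomorphism of configurations. The same holds with $A,B$ interchanged.

\smallskip
\emph{Step 3: a functional.} A \emph{model} is a reduced $A$ with a map $f\colon A\to M$ of defect at most $\delta n$. Regard $\varphi(k)f$ as a map $A\to M^k$, and put
$$\Psi_k=\deg A+\deg M-2m(\varphi(k)f)+\tfrac16(\dim A-n),\qquad\Psi(A,f)=\E_k\Psi_k.$$
Let $B=M^k$ and let $T$ be optimal for $\varphi(k)f$. We have
$$\dim A-n=\dim Q_A+\dim T_A-\dim Q_B-\dim T_B.$$
Combining this with \eqref{diff} for $A$ and for $B$, with \eqref{exp}, and with the fact that $A$ is reduced, we obtain
$$\Psi_k\geq\tfrac16(\dim Q_A+\dim T_A+\dim Q_B+\dim T_B)+e_A+e_B.$$
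So $T$ is within $O(\Psi_k)$ of the graph of a map $f_1\colon A\to M^k$ of defect $O(\Psi_k)$.

The functional $\Psi$ takes finitely many values, and $\Psi(M,\mathrm{id})=O(r)$. Therefore a minimizer $(A,f)$ exists and has $\Psi_k=O(r)$ for some $k$. Replacing $f$ by $\varphi(k)^{-1}f_1$ changes it by rank $O(\delta n)$ and leaves $\Psi$ unchanged. Thus we may always take the map $f$ of a minimizer to have defect $O(r)$.

\smallskip
\emph{Step 4: submodularity.} Let $(A,f_A)$ and $(B,f_B)$ be minimizers with defects $O(r)$. Choose $u\colon A\to B$ with $\rk(f_Bu-f_A)=O(r)$, and let $P\leq A\oplus B$ be optimal for $u$. We claim that $(P,f_P)$ is a minimizer, where $f_P=f_A\pr_A$.

Put $P^-=\{(a,-b)\mid(a,b)\in P\}$ and $J=(A\oplus B)/P^-$. Both $P$ and $J$ are reduced. Indeed, the conditions on subspaces of $P$ and on quotients of $J$ are inherited from $A\oplus B$, and the other two conditions follow from optimality. The map $(a,b)\mapsto f_Aa+f_Bb$ has rank $O(r)$ on $P^-$, so after a perturbation of rank $O(r)$ it induces $f_J\colon J\to M$. Both $f_P$ and $f_J$ have defect $O(r)$, so we have two models.

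Let $T\leq A\oplus M^k$ and $T'\leq B\oplus M^k$ be optimal for $\varphi(k)f_A$ and $\varphi(k)f_B$. Consider the morphism
$$T\oplus T'\to J\oplus M^k,\qquad((a,v),(b,v'))\mapsto((a,b)+P^-,\,v+v').$$
Its image is within $O(r)$ of $\gr(\varphi(k)f_J)$. Its kernel is isomorphic, as a configuration, to
$$\{((a,b),v)\in P\oplus M^k\mid(a,v)\in T,\ (b,v)\in T'\},$$
which is within $O(r)$ of $\gr(\varphi(k)f_P)$. So \eqref{ki} gives
$$m(\varphi(k)f_A)+m(\varphi(k)f_B)\leq m(\varphi(k)f_P)+m(\varphi(k)f_J).$$
Since $P\oplus J$ and $A\oplus B$ have the same degree and dimension, it follows that $\Psi(P)+\Psi(J)\leq\Psi(A)+\Psi(B)$. This proves the claim.

\smallskip
\emph{Step 5: the representation.} Among the minimizers choose $(A,f)$ with $\deg A$ least and with $f$ of defect $O(r)$. For $k\in\Gamma$, the model $(A^k,\varphi(k)^{-1}f)$ has the same degree. Its term $\Psi_{k'}$ equals the term $\Psi_{k'k^{-1}}$ of $(A,f)$, so it too is a minimizer. Apply Step 4 with $B=A^k$. Then $\deg P\geq\deg A=\deg B$, so by \eqref{diff} both projections of $P$ are isomorphisms. Thus $P$ is the graph of an isomorphism $\pi(k)\colon A\to A^k$, and $\rk(f\pi(k)-\varphi(k)f)=O(r)$.

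Now $\pi(k)\pi(k')-\pi(kk')$ is a morphism $A\to A^{kk'}$ of rank $O(r)$. Let $N$ be its kernel and $I$ its image. Both configurations are reduced, so $0\leq\deg(A/N)\leq\deg I\leq0$. Hence $I=0$, and $\pi$ is a representation.
\end{proof}

\section{Definable subsets of rank ultraproducts}\label{s:def}

We use continuous logic for the metric ring $R$, with parameters \cite{BBHU}. Formulas are built from the ranks $\|\cdot\|$ of non-commutative polynomials by means of continuous functions, $\sup$ and $\inf$. A \emph{zero set} is the common zero set of countably many formulas. It is the zero set of one uniformly convergent non-negative sum $\psi$ of formulas, and \L o\'s's theorem gives $\psi(x)=\lim_\omega\psi_i(x_i)$. Ring isomorphisms preserve $\|\cdot\|$, so they preserve the values of formulas. The following facts are standard.

\begin{lem}\label{logic}
{\rm(i)} If the zero set of $\psi$ lies in an internal set $X$, then for each $\delta>0$ there is $\varepsilon>0$ such that $\psi(x)\leq\varepsilon$ implies $\dist(x,X)<\delta$.

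{\rm(ii)} If $X$ is an internal zero set and $\Phi\colon R\to R'$ is an isomorphism of rank ultraproducts, then $\Phi(X)$ is internal.
\end{lem}

\begin{proof}
If (i) fails, a diagonal sequence gives $x$ with $\psi(x)=0$ and $\dist(x,X)\geq\delta$.

For (ii), transport $\psi$ and the conclusion of (i) by $\Phi$. We obtain $\psi'$ with zero set $\Phi(X)$, and $\varepsilon_j\downarrow0$ such that $\psi'(x)\leq2\varepsilon_j$ implies $\dist(x,\Phi(X))<2^{-j}$. So for each $j$ and almost all $i$, every point of $\{\psi_i'\leq\varepsilon_j\}$ is within $2^{-j}$ of $\{\psi_i'\leq\varepsilon_{j+1}\}$. Choose $j(i)\to_{\omega'}\infty$ such that this holds for all $j<j(i)$. Then $\Phi(X)=[\{\psi_i'\leq\varepsilon_{j(i)}\}]$.
\end{proof}

Our aim is to show that small tensor factors of $R$ are zero sets. Write $q=|F|$. We begin with a concentration estimate, proved by the block-source argument from the theory of randomness extractors \cite{CG}.

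\begin{lem}\label{conc}
Let $k$ be larger than an absolute constant, and let $j\leq k/2$ be a positive integer with $j^2\geq2k\log_2k$. If $S\subseteq\M_k(F)$ and $|S|\geq q^{k^2-j^2}$, then every matrix is within rank $8j$ of $S+S$.
\end{lem}

\begin{proof}
Let $X$ be uniform on $S$, with columns $X_1,\dots,X_k$. Let $p_l$ be the conditional probability of the observed value of $X_l$ given the earlier columns. Obtain $Y$ from $X$ by replacing each column having $p_l>q^{j-k}$ by an independent uniform vector. With probability at least $1-1/k$ we have $q^kp_l\geq k^{-2}$ for all $l$. Since $\prod_lq^kp_l\leq q^{j^2}$, in that event at most $2j$ columns are replaced.

Given the earlier columns of $X$ and $Y$, the column $Y_l$ takes each value with probability at most $2q^{j-k}$. Let $T\colon F^k\to F^{k-2j}$ be an independent uniformly random linear map. By the leftover hash lemma \cite{HILL}, given the earlier columns, $(T,TY_l)$ is within $\frac12(2q^{j-k}q^{k-2j})^{1/2}\leq q^{-j/2}$ of uniform in total variation. Replacing columns from last to first, we see that $(T,TY)$ is within $kq^{-j/2}$ of uniform.

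The map $T$ is onto with probability close to $1$. So a uniform matrix $b$ can be coupled with $(T,X,Y)$ in such a way that, with probability close to $1$, the map $T$ is onto and $Tb=TY$. Then $\rk(b-Y)\leq2j$. Hence more than half of all matrices are within rank $4j$ of $S$, and every matrix is a sum of two of these.
\end{proof}

\begin{lem}\label{random}
Let $V=F^k\otimes F^u$ with $k\to_\omega\infty$, and let $B=[\M_k(F)\otimes1]$. If $X=[X_i]$ and $\log_q|X_i|=o(k^2)$, then there is $b\in B$ with $X\cap\C(b)\subseteq\C(B)$.
\end{lem}

\begin{proof}
Choose $j=o(k)$ as in Lemma \ref{conc} with $j^2\geq\log_q|X_i|$. For $x\in X_i$ put $r(x)=\max_b\rk[x,b\otimes1]$. By Lemma \ref{conc}, fewer than $q^{k^2-j^2}$ matrices $b$ satisfy $2\rk[x,b\otimes1]+16ju<r(x)$. So some $b$ satisfies this for no $x\in X_i$. As $ju=o(n)$, these matrices $b$ define the required element.
\end{proof}

Next let $V=F^k\otimes F^m$, where $m$ divides $k$ and $m\to_\omega\infty$. Take a basis $e_{v,j}$ with $0\leq v<k$ and $0\leq j<m$. Let $t$ be the nilpotent shift $e_{v,j}\mapsto e_{v,j+1}$, with $e_{v,m}=0$. For a sequence $s$ of positive integers with $s=o(m)$, let $P_s$ be the internal set of polynomials in $t$ of degree at most $s$.

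\begin{lem}\label{count}
The commutant $\C(P_s)$ lies in an internal set $[X_i]$ with $\log_q|X_i|=O(n^2/s)$.
\end{lem}

\begin{proof}
Let $x\in\C(P_s)$, so that $r=\max_{\deg h\leq s}\rk[x_i,h(t)]=o(n)$. Let $Z\leq W=V\oplus V$ be the graph of $x_i$, and let $t$ act diagonally on $W$. The additive group of polynomials of degree at most $s$ acts on $W\oplus W$ by $(y,z)\mapsto(y,z+h(t)y)$. It moves $Z\oplus Z$ by at most $2r$, so Lemma \ref{median}(a) gives an invariant $N$ within $2r$ of $Z\oplus Z$.

Let $Y_0$ be the first projection of $N$, and let $Y'$ be its intersection with the second summand. Both are within $2r$ of $Z$, and $Y_l=Y_0+tY_0+\dots+t^lY_0\leq Y'$ for $l\leq s$. So some $Y=Y_l$ satisfies $\Delta(Y,Z)=o(n)$ and
$$\dim(Y+tY)-\dim Y\leq4r/s\leq n/s.$$

We count the subspaces $Y$ with $\dim(Y+tY)-\dim Y\leq n/s$. Each is the image of an injection $\iota\colon F^y\to W$ with $t\iota-\iota A=E$, where $y\leq2n$, the matrix $A$ is in rational canonical form, and $\rk E\leq n/s$. There are at most $q^{2y}$ choices for $A$ and $q^{4n^2/s}$ for $E$. Since $t$ has $2k$ nilpotent Jordan blocks on $W$, the equation $t\iota=\iota A$ has at most $q^{2ky}\leq q^{4n^2/s}$ solutions. So there are $q^{O(n^2/s)}$ such subspaces. For each of them, put in $X_i$ one operator whose graph is nearest to it.
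\end{proof}

Bourgain and Yehudayoff \cite{BY} proved that there are constants $d$ and $c>0$ with the following property. For all large $k$ there are $d$ strictly increasing partial maps $f$ of $\{0,\dots,k-1\}$ such that $|\bigcup_ff(A)|\geq(1+c)|A|$ whenever $|A|\leq k/2$. The passage from such maps to subspaces by leading terms is due to Dvir and Shpilka; see \cite{DW}.

\begin{lem}\label{expander}
There is a finite tuple $a$ in $R$ such that $P_s\subseteq\C(a,t)\subseteq\C(P_s)$ for every $s=o(m)$.
\end{lem}

\begin{proof}
Order the pairs $(v,j)$ lexicographically, and let $\bar v\in[0,m)$ be the residue of $v$ modulo $m$. The partial maps
$$(v,j)\mapsto(f^{\pm1}(v),j),\qquad(v,j)\mapsto(v,j\pm\bar v)$$
are strictly increasing where defined. Let $a$ consist of the corresponding operators, which kill the basis vectors outside their domains. Each of them has a commutator with $t$ of rank at most $2k$. Its commutator with a polynomial of degree at most $s$ therefore has rank at most $2ks=o(n)$. So $P_s\subseteq\C(a,t)$.

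We claim that $\|y\|\in\{0,1\}$ for $y\in\C(a)$. Put $Y=\ker y_i$. Then $\dim(Y+a_lY)-\dim Y=o(n)$ for each entry $a_l$ of $a$. Let $\Lambda$ be the set of leading positions of vectors in $Y$, so that $|\Lambda|=\dim Y$. If $\sigma$ is the partial map defining $a_l$, then $\Lambda\cup\sigma(\Lambda)$ consists of leading positions of $Y+a_lY$. Hence $|\sigma(\Lambda)\setminus\Lambda|=o(n)$.

By expansion for each fixed $j$, the set $\Lambda$ differs in $o(n)$ points from $\{0,\dots,k-1\}\times I$ for some $I$. Each pair $j\in I$, $j'\notin I$ is joined by one of the last two maps for $k/m$ values of $v$. So $|I|(m-|I|)=o(m^2)$, which proves the claim.

Let $x\in\C(a,t)$ and $h\in P_s$. Then $[x,h]\in\C(a)$. Build the polynomial $h_i$ from a constant by steps $p\mapsto\lambda+tp$. Each step increases $\rk[x_i,p]$ by at most $\rk[x_i,t]=o(n)$. If $\|[x,h]\|=1$, then intermediate polynomials define $h'\in P_s$ with $\|[x,h']\|=1/2$, contrary to the claim. So $[x,h]=0$.
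\end{proof}

From now on $\ell$ is a fixed prime and $n_i=\ell^{h_i}$.

\begin{prop}\label{factor}
If $V=F^w\otimes F^{n/w}$ and $w\leq n^{1/20}$, then $[\M_w(F)\otimes1]$ is a zero set.
\end{prop}

\begin{proof}
All such subalgebras with given $w$ are conjugate, so it suffices to treat one. Use the notation above with $m=\ell^{\lfloor h/2\rfloor}$. Put $u=\ell^{\lfloor h/8\rfloor}$, $s_1=u^3$ and $s_2=\lfloor n^{1/9}\rfloor$. Cutting each Jordan block of $t$ into blocks of size $u$ gives a factorization $V=F^{n/u}\otimes F^u$ and an operator $t_0\in1\otimes\M_u(F)$ with $\rk(t-t_0)\leq n/u$. Let $B=[\M_{n/u}(F)\otimes1]$. By Lemma \ref{median}(b), $\C(B)=[1\otimes\M_u(F)]$ is internal. It contains $P_{s_2}$, because $s_2=o(u)$.

We have $n^2/s_1=o((n/u)^2)$. So Lemmas \ref{expander}, \ref{count} and \ref{random} give $b\in B$ such that
$$P_{s_2}\subseteq\C(a,t,b)\subseteq\C(B).$$
Let $\psi(y)$ be the sum of the ranks of the commutators of $y$ with $t$, $b$ and the entries of $a$. By Lemma \ref{logic}(i), there are $\varepsilon_j>0$ such that $\psi(y)<\varepsilon_j$ implies $\dist(y,\C(B))<1/j$. The set
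$$Z=\{x\in R\mid\text{for all $j$ and $y$, if }\psi(y)<\varepsilon_j\text{ then }\|[x,y]\|\leq2/j\}$$
is a zero set, and $B\subseteq Z\subseteq\C(P_{s_2})$.

Choose a tensor factor $A=[\M_w(F)\otimes1]$ inside $B$. We have $n^2/s_2=o((n/w)^2)$. So Lemmas \ref{count} and \ref{random}, now applied with the complementary factor $\C(A)$, give $b'\in\C(A)$ with $Z\cap\C(b')\subseteq\C(\C(A))=A$. Hence $A=Z\cap\C(b')$.
\end{proof}

Suppose further that $K$ contains a primitive $\ell$-th root of unity $\zeta$. Identify $V$ with $F^\Omega$, where $\Omega=\F_\ell^h$. Let $E_i$ be the group of characters of $\Omega$, acting as diagonal matrices, and put $E=[E_i]$. By Lemma \ref{median}(b), $\C(E)$ is the diagonal subalgebra of $R$.

\begin{prop}\label{chars}
For every isomorphism $\Phi\colon R\to R'$ of rank ultraproducts, $\Phi(E)$ is internal.
\end{prop}

\begin{proof}
Write $\Omega$ as a direct sum of $21$ subgroups of order at most $n^{1/20}$. Then $E$ is the product of their character groups, and products of internal sets are internal. By Lemma \ref{logic}(ii), it suffices to show that the character group of one summand $\Omega_1$ is a zero set.

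Factor $V$ as $F^{\Omega_1}\otimes F^{\Omega_1}\otimes V_0$, and let $A$ be the algebra of the first factor. On the first two factors let $z$ be the diagonal matrix $(\zeta^{\alpha\cdot\beta})$, let $\tau$ be the flip, and let $c$ be the permutation matrix of $(\alpha,\beta)\mapsto(\alpha-\beta,\beta)$. By Proposition \ref{factor},
$$\{x\in A\mid xz=zx,\quad x^\ell=1,\quad cxc^{-1}=x\,\tau x\tau^{-1}\}$$
is a zero set, and it contains the characters of $\Omega_1$.

Let $x$ belong to it. The first equation says that the mean of $\rk[x_i,\chi]$ over the characters $\chi$ is $o(|\Omega_1|)$. The maximum is at most twice the mean, so $x$ is diagonal by Lemma \ref{median}(b). (A similar device appears in \cite[\S3.2]{AT2}.) By the second equation, we may take its entries $f(\alpha)$ to be $\ell$-th roots of unity. The third says that $f(\alpha+\beta)=f(\alpha)f(\beta)$ for a proportion $1-o(1)$ of all pairs. By the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, $f$ then agrees with a character at a proportion $1-o(1)$ of all points.
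\end{proof}

\section{The type and the ranks}

Linear maps $V_i''\to V_i'$ whose kernels and cokernels have dimension $o(n')$ induce an identification of the rank ultraproducts. We call this a \emph{change of coordinates}. We keep the hypotheses of Proposition \ref{chars}.

\begin{prop}\label{regular}
After a change of coordinates in $R'$, we have $V_i'=(F_i')^{\Omega_i'}$ with $\Omega_i'=\F_\ell^{h_i'}$, and $\Phi(E)$ is the corresponding character group $E'$. Moreover $\prod_\omega\M_{h_i}(\F_\ell)\cong\prod_{\omega'}\M_{h_i'}(\F_\ell)$.
\end{prop}

\begin{proof}
Let $T\subseteq R$ be the internal group of translations of $\Omega$, and let $H=\langle\zeta\rangle ET$ be the Heisenberg group. The Fourier matrices conjugate $E$ to $T$. So $\Phi(E)$, $\Phi(T)$ and $\Phi(H)$ are all internal.

Distinct elements of $H$ are at distance at least $1/2$. Hence $\Phi(H)=[Y_i]$ for sets $Y_i\subseteq\GL(V_i')$ whose elements are at mutual rank distance at least $n'/4$. The product of two elements of $Y_i$ is within $o(n')$ of a unique element of $Y_i$, uniformly in the two elements. This defines a multiplication on $Y_i$, and the algebraic ultraproduct of these structures is $\Phi(H)$.

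By \L o\'s's theorem, $Y_i$ is a group of the form $Z_i'E_i'T_i'$. Here $Z_i'$ is central of order $\ell$, the subgroups $E_i',T_i'$ are elementary abelian $\ell$-groups representing $\Phi(E),\Phi(T)$, and commutation is a perfect pairing $E_i'\times T_i'\to Z_i'$. So $Y_i$ is a Heisenberg group, of order $\ell^{2h_i'+1}$ say.

The inclusion $Y_i\to\GL(V_i')$ is multiplicative up to rank $o(n')$. By Theorem \ref{stab}, after a change of coordinates we may assume that it is a representation. The element $\Phi(\zeta)$ is a scalar. After discarding a summand of dimension $o(n')$, we may therefore assume that $Z_i'$ acts by a faithful scalar character. Then $V_i'$ is a multiple of the unique irreducible module with this central character, which is $(F_i')^{\Omega_i'}$ with $E_i'$ acting by the characters of $\Omega_i'$. Since $\C(H)=K$ is commutative, the multiplicity is $1$. This proves the first assertion.

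Each automorphism of $E_i$ is induced by a permutation matrix. So every $\beta\in\prod_\omega\mathrm{Aut}(E_i)$ is conjugation by some $g\in\GL(R)$. Represent $\Phi(g)$ by invertible matrices $g_i'$. Sending $y\in E_i'$ to the element of $E_i'$ nearest to $g_i'yg_i'^{-1}$ shows that $\Phi\beta\Phi^{-1}\in\prod_{\omega'}\mathrm{Aut}(E_i')$. The same argument applies to $\Phi^{-1}$. Every square matrix of size at least $2$ over a field is a sum of two invertible ones \cite{Ze}. Hence the isomorphism $\Phi\colon E\to E'$ carries $\prod_\omega\End(E_i)$ onto $\prod_{\omega'}\End(E_i')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{ring} gives a ring isomorphism $\Phi\colon R\to R'$. Restricting it to the centres proves (b).

For (c) we may assume that $\zeta\in K$. Indeed, $R\otimes_KK(\zeta)$ is the rank ultraproduct over the fields $F_i(\zeta)$, and $\Phi$ extends to it. Choose idempotents $e_i$ of rank $\ell^{h_i}$, defining $e\in R$, and put $e'=\Phi(e)$. Then $\|e'\|=\|e\|>0$, and $\Phi$ restricts to an isomorphism of the rank ultraproducts $eRe$ and $e'R'e'$. Proposition \ref{regular} for this restriction gives (c).

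We turn to (a). The linear type is recognized in Theorem \ref{ring}. In the other cases $\Phi$ respects the involutions, and the type is unitary exactly when $*$ is non-trivial on the centre. It remains to exclude the case where $(G_i)$ is orthogonal and $(G_i')$ is symplectic. Here $\operatorname{char}K\neq2$, and we take $\ell=2$.

Choose an orthogonal basis of $V_i$, and let $e_i$ be the projection onto $2^{h_i}$ of its vectors. Every element of the diagonal subalgebra $D$ of $eRe$ is self-adjoint, and $D$ is the commutant of $E$ in $eRe$. By Proposition \ref{regular}, after a change of coordinates $\Phi(D)$ is the diagonal subalgebra $D'$ of $e'R'e'$.

In these coordinates let $J_i$ be the Gram matrix of the alternating form on the image of $e_i'$. These matrices define an element $J$ with $J^T=-J$, and $J$ is invertible because $e'$ is self-adjoint. Each $d\in D'$ is self-adjoint, so $dJ=d^TJ=Jd$. But $D'$ is its own commutant in $e'R'e'$, so $J\in D'$ and $J^T=J$. Thus $2J=0$, a contradiction.
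\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
By (c) we have $\ell^{h_i'-h_i}\to_\omega c$, so $h_i'-h_i$ is almost everywhere equal to a constant $d$. For each $N$, the residue of $h$ modulo $N$ is a first-order property of $\M_h(\F_\ell)$. Indeed, $h\equiv j$ for $0\leq j<N<h$ exactly when the corner complementary to a sum of $j$ orthogonal primitive idempotents contains a unital copy of $\M_N(\F_\ell)$. So every $N$ divides $d$, whence $d=0$ and $c=1$. For the last assertion take $n_i=2\lceil\lambda i\rceil$ with real $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shelah}]
If the three conditions hold, then $V_i$ and $V_i'$ contain isometric non-degenerate subspaces of codimension $o(n)$. So the rings, with their involutions, are isomorphic, and $G\cong G'$.

Conversely, (a) and (b) give the first two conditions. The field $\prod_\omega\F_{\ell^{h_i}}$ is the centralizer of an element of $\prod_\omega\M_{h_i}(\F_\ell)$. Its image under the isomorphism in (c) is a field which is the centralizer of an element, so it is isomorphic to $\prod_\omega\F_{\ell^{h_i'}}$. Hence $h_i=h_i'$ for almost all $i$, and (c) gives $\lim_\omega n_i'/n_i=1$.
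\end{proof}

Some set-theoretic hypothesis is needed in Corollary \ref{shelah}. By compactness there are integers $n_i$ with $n_{i+1}/n_i\to\infty$ along which the continuous theory of $\M_n(\F_2)$ converges. For any $\omega$, the rank ultraproducts for $(n_i)$ and $(n_{i+1})$ are then elementarily equivalent. Under the continuum hypothesis they are saturated, and so isomorphic. Thus the existence of an ultrafilter for which the classification in Corollary \ref{shelah} holds is independent of ZFC.

We leave open whether, in ZFC, $G\cong G'$ forces the algebraic ultraproducts of the classical groups to be isomorphic after the dimensions are changed by factors $1+o(1)$ and orthogonal groups in characteristic $2$ are replaced by symplectic ones.

\end{document}
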